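\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\w{\widetilde}
\def\h{\widehat}
\def\uv{{\underline{v}}}
\def\uw{{\underline{w}}}
\def\ut{{\underline{t}}}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\OO{{\cal O}}
\def\LL{{\cal L}}
\def\XX{{\cal X}}
\def\DD{{\cal D}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1\/}.}{{ $\Box$}\smallskip\par}

\title{Equivariant Poincar\'e series of filtrations on splice quotients
\footnote{Math. Subject Class. 14B05, 32S25, 16W22, 16W70. Keywords: finite
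group actions, Poincar\'e series, splice quotients, hyperplane arrangements.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade expressed the equivariant Poincar\'e series
of valuations on the plane with a finite group action as a product of A'Campo
type. We determine exactly which equivariant resolutions of normal surface
singularities with rational homology sphere links satisfy this formula.
Besides the end curve condition, one needs a single condition at the centre of
the dual graph. Under the end curve condition alone we compute the series by a
formula of Molien type. It applies to every finite group action on a splice
quotient and, in general, cannot be replaced by a finite product.
\end{abstract}

\section*{Introduction}
The Poincar\'e series of a multi-index filtration goes back to \cite{CDK}.
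For a germ with an action of a finite group $G$, Campillo, Delgado and
Gusein-Zade gave one equivariant version of it in \cite{MMJ} and a finer one
in \cite{RMC}. The latter lies in a Grothendieck ring of $G$-sets whose points
carry weights and characters. The main result of \cite{RMC} computes it for
divisorial and curve valuations on $(\C^2,0)$. The answer is a product of
A'Campo type, with one factor for each stratum of the quotient of the
exceptional divisor by $G$. (The factors have to be read as sums of symmetric
powers rather than as geometric series: see the correction in \cite{Zeta}.)

On singular surfaces, formulas of this kind were obtained with no group acting
on the resolution. Rational singularities were treated in \cite{Inv} and, for
the eigenfunctions on the universal Abelian cover, in \cite{FAA}. N\'emethi
\cite{Nem} extended the latter formula to all resolutions which satisfy the
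end curve condition. By \cite{NW2}, the singularities with such a resolution
are the splice quotients. They include the rational singularities, and also
the weighted homogeneous and the minimally elliptic ones with rational
homology sphere links. For the usual Poincar\'e series of curves on splice
quotients see \cite{AMO}.

Here we let an arbitrary finite group act on a normal surface singularity with
a rational homology sphere link, and find the exact range of the formula of
\cite{RMC}. As in \cite{FAA, Nem}, the formula is written for the
eigenfunctions on the universal Abelian cover; the series of the singularity
itself is a part of it. For the divisorial valuations of a resolution, it
holds if and only if there is a $\Q$-Cartier curvette at each end of the dual
graph and at each vertex of valency two whose edges are interchanged by the
group (Theorem~\ref{th1}). It then holds for $\Q$-Cartier curves as well
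(Theorem~\ref{th2}).

The second condition has no non-equivariant counterpart, and it does fail for
some splice quotients. We give a numerical criterion for it, and we compute
the series without assuming it (Theorem~\ref{th3}). An example shows that the
result need not be a finite product of any A'Campo type.

We use N\'emethi's theorem and do not reprove it. The passage from functions to
divisors on the exceptional curve follows \cite{RMC, Zeta}. The proofs there
rely on every such divisor being cut out by a function, which is no longer
true for non-rational singularities. One is led to compare two hyperplane
arrangements, as N\'emethi does in the non-equivariant setting in \cite{Arr}.
The new step uses Crapo's theorem \cite{Crapo} to turn the vanishing of an
ordinary Euler characteristic into a torus action compatible with the group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant Poincar\'e series, marks and traces}
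%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let a finite group $G$ act on a complex analytic germ $(V,0)$, and on
$\OO=\OO_{V,0}$ by $af=f\circ a^{-1}$. Let $\uv=(v_1,\ldots,v_r)$ be a
collection of order functions on $\OO$, so that $v_i(cf)=v_i(f)$ for
$c\in\C^*$ and $v_i(f+f')\ge\min\{v_i(f),v_i(f')\}$. We allow values in
$\frac1d\Z_{\ge0}\cup\{+\infty\}$ for a fixed $d$. Each subspace
$\{\uv\ge\uw\}$ is assumed to contain a power of the maximal ideal
$\mathfrak m$.

The equivariant Poincar\'e series records all the values $v_i(af)$, $a\in G$.
We may therefore add the shifts of the $v_i$ to the collection and assume that
$G$ permutes it: $\uv(af)=a\uv(f)$. Formulas for other collections are
obtained by forgetting some coordinates. For a representation $W$ of a group
$K$ and a character $\alpha\in\h K={\rm Hom}(K,\C^*)$, we denote by
$W^{K,\alpha}$ the subspace on which $K$ acts by $\alpha$.

\begin{definition}
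A {\it $(G,r)$-set} is a $G$-set $A$ with a $G$-equivariant family of complex
lines $\lambda_x$ and with weights $\uw(x)\in(\frac1d\Z_{\ge0})^r$, $x\in A$,
such that $\uw(ax)=a\uw(x)$ and each weight occurs finitely many times.
\end{definition}

To give the lines is the same as to give characters of the isotropy subgroups
$G_x$, as is done in \cite{RMC}. In a Cartesian product the lines are tensored
and the weights are added. The resulting Grothendieck ring consists of formal
integer combinations of transitive $(G,r)$-sets.

For $f\in\P\OO$, let $T_f$ be the orbit of $f$ with the lines $\C\cdot af$ and
the weights $\uv(af)$. If a weight is infinite, put $T_f=0$. The
{\it equivariant Poincar\'e series} of \cite{RMC} is
$$
P^G=\int_{\P\OO/G}T_f\,d\chi\,.
$$
Each coefficient is computed on $\P(\OO/\mathfrak m^k)$ with $k$ large. For an
Abelian normal subgroup $H\subset G$, let $P^{G,H}$ be the same integral over
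$(\P\OO)^H/G$. Thus $P^{G,\{e\}}=P^G$.

For a subgroup $K\subset G$, the {\it mark} of $A$ (cf.\ \cite{Dress}) is the
series with coefficients in $\Z[\h K]$
$$
\phi_K(A)=\sum_{x\in A^K}[\lambda_x]\,\ut^{\,\uw(x)}
=\sum_{\alpha\in\h K}\phi_{K,\alpha}(A)\,\alpha\,.
$$
The {\it trace} $\Lambda_g(A)$ of an element $g\in G$ is obtained from
$\phi_{\langle g\rangle}(A)$ by evaluating the characters at $g$. Marks and
traces are ring homomorphisms.

An element is determined by its marks. Indeed, if $\sum n_TT\ne0$, choose $T$
with $n_T\ne0$ whose isotropy subgroups have the largest order, and a point
$x\in T$. The coefficient of $[\lambda_x]\ut^{\,\uw(x)}$ in $\phi_{G_x}$ is
then a positive multiple of $n_T$.

By the Fubini formula,
\begin{equation}\label{marks}
\phi_K(P^{G,H})=\int_{(\P\OO)^{HK}}[\C f]\,\ut^{\,\uv(f)}d\chi\,.
\end{equation}
The domain is a finite disjoint union of projectivized linear subspaces, so
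the choice of $k$ above is immaterial. For $K\supset H$, the series
$\phi_{K,\alpha}(P^{G,H})$ is the usual Poincar\'e series of the filtration on
$\OO^{K,\alpha}$. These series determine $P^{G,H}$, because all its isotropy
subgroups contain $H$.

If $A$ has no points of weight zero, put
$$
S(A)=1+A+S^2A+S^3A+\cdots.
$$
Here the point $y=x_1+\cdots+x_k$ of the symmetric power $S^kA$ has the line
$\lambda_y=\bigotimes\lambda_{x_j}$ and the weight $\uw(y)=\sum\uw(x_j)$. The
element $S(A)$ is invertible. A $K$-invariant point $y$ is, in a unique way, a
sum of $K$-orbits. Hence
\begin{equation}\label{sym}
\phi_K(S(A))=\prod_{O\in A/K}\bigl(1-[\lambda_O]\,\ut^{\,\uw(O)}\bigr)^{-1}.
\end{equation}

Traces do not determine an arbitrary element of the Grothendieck ring, but
they often determine a Poincar\'e series. The next statement is a filtered
analogue of Symonds' construction in \cite{Sym}. Call the functions $v_i$
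{\it comparable} if a bound on one of them implies a bound on all of them. Let
$\mu_K$ be the linear operation which replaces $\ut^{\,\uw}$ by $\ut^{\,\uw'}$,
where $\uw'$ is the coordinatewise minimum of the vectors $a\uw$, $a\in K$.

\begin{statement}\label{molien}
Let the functions $v_i$ be comparable, and let $K\supset H$. Then
\begin{equation}\label{mol}
\phi_{K,\alpha}(P^{G,H})=\frac1{|K|}\sum_{g\in K}\alpha(g)^{-1}\,
\mu_K\bigl(\Lambda_g(P^{G,H})\bigr).
\end{equation}
\end{statement}

\begin{proof}
Put $\uv^K(f)=\min_{a\in K}\uv(af)$, and fix $\uw$. On the set
$B=\{\uv^K=\uw\}\subset\P\OO$ all the $v_i$ are bounded. So the right hand side
is well defined, and we can work in a jet space. The coefficient of
$\ut^{\,\uw}$ on the left is $\chi(B\cap\P\OO^{K,\alpha})$. The coefficient in
$\mu_K(\Lambda_g(P^{G,H}))$ is the integral of the eigenvalue of $g$ over the
points of $B$ fixed by $g$ and by $H$.

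The coordinates of $\uv^K$ are $K$-invariant order functions. Hence the
characteristic function of $B$ is an integer combination of those of
subspaces $\P F$ with $F$ invariant under $K$. If $B$ is replaced by $\P F$,
the first number becomes $\dim F^{K,\alpha}$. The second one becomes the sum of
the traces of $g$ on those $H$-eigenspaces of $F$ which it preserves. This is
${\rm tr}(g|F)$, since $F$ is the sum of its $H$-eigenspaces and $g$ permutes
them. Now (\ref{mol}) is the orthogonality relation for characters.
\end{proof}

We also need marks of complements of hyperplane arrangements. Let $W$ be a
finite-dimensional representation of a finite group $K$. For an invariant
constructible set $M\subset\P W$, put
$$
M^{K,\alpha}=M\cap\P W^{K,\alpha},\qquad
\phi_K(M)=\sum_\alpha\chi(M^{K,\alpha})\,\alpha\,,
$$
and let $\Lambda_g(M)$ be the value of $\phi_{\langle g\rangle}(M)$ at $g$.

Let $e_p$, $p\in\Sigma$, be a non-empty finite family of non-zero linear forms
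on $W$, and let $M\subset\P W$ be the set where none of them vanishes. A
{\it splitting} is a partition of $\Sigma$ into two non-empty parts such that
the spans of the corresponding forms meet only in zero. Crapo's theorem
(\cite{Crapo}; see \cite{STV} for this formulation) says that
{\it $\chi(M)=0$ if and only if a splitting exists}. Recall also that there is
a unique finest partition of $\Sigma$ for which the sum of the spans is
direct. We call its parts {\it blocks}; they are the connected components of
the matroid. Each part of a splitting is a union of blocks.

\begin{statement}\label{arr}
Suppose that $K$ acts on $\Sigma$ and permutes the hyperplanes $\ker e_p$
accordingly.
\begin{enumerate}
\item[1)] The mark $\phi_K(M)$ does not change if $W$ is replaced by
$W/\bigcap\ker e_p$.
\item[2)] If a part of some splitting contains a non-empty $K$-invariant
subset of $\Sigma$, then $\phi_K(M)=0$.
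\item[3)] If $\chi(M)=0$, then $\Lambda_g(M)=0$ for all $g\in K$.
\end{enumerate}
\end{statement}

\begin{proof}
1) The quotient map is surjective on the $(K,\alpha)$-parts. It induces a
surjection of the sets $M^{K,\alpha}$ whose fibres are affine spaces. From now
on we assume that $\bigcap\ker e_p=0$.

2) The blocks which meet the given subset form a proper $K$-invariant part of
$\Sigma$. This gives a $K$-invariant decomposition $W=W'\oplus W''$ with
non-zero summands such that each $e_p$ factors through one of them. Both
components of a point of $M$ are non-zero. So scaling of $W''$ is a free
$\C^*$-action on $M^{K,\alpha}$, and $\chi(M^{K,\alpha})=0$.

3) There are $c\ge2$ blocks. If $\langle g\rangle$ is not transitive on them,
part 2) applies. Otherwise $W=\bigoplus_{j\in\Z/c}W_j$, where $gW_j=W_{j+1}$
and each $e_p$ factors through one summand. Let $\omega=e^{2\pi i/c}$, and let
$\Delta$ act on $W_j$ as $\omega^j$. Then $\Delta$ preserves $M$, and
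$\Delta g=\omega g\Delta$. Thus $\Delta$ maps the points of $M$ with the
$g$-eigenvalue $\zeta$ isomorphically onto those with the eigenvalue
$\omega^{-1}\zeta$. It follows that $\Lambda_g(M)=\omega\Lambda_g(M)$, and
$\omega\ne1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivariant Poincar\'e series for filtrations on a surface
singularity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $(V,0)$ is a normal surface germ whose link is a rational homology
sphere, with an action of a finite group $G$. Let $\pi:(\XX,\DD)\to(V,0)$ be a
good resolution. Its exceptional divisor
$\DD=\bigcup_{\sigma\in\Gamma}E_\sigma$ is a non-empty tree of projective
lines. The singular points of $\DD$ will be called {\it corners}. We say that
$\pi$ is a {\it $G$-resolution} if the action lifts to $\XX$ and no element of
$G$ interchanges the two components through a corner.

Let $\delta_\sigma$ be the number of corners on $E_\sigma$, and let
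$E^\bullet_\sigma$ and $\DD^\bullet$ be $E_\sigma$ and $\DD$ with the corners
removed. A {\it curvette} at $x\in\DD^\bullet$ is the image in $V$ of a smooth
curve germ transversal to $\DD$ at $x$; it need not be invariant. The rational
cycles $E^*_\sigma$ are defined by $E_\sigma^*\cdot E_\sigma=-1$ and
$E_\sigma^*\cdot E_\tau=0$ for $\tau\ne\sigma$. All their coefficients are
positive.

Let $(\w V,0)\to(V,0)$ be the universal Abelian cover, let $H$ be its covering
group, and let $d=|H|$. Every automorphism of $V$ lifts to $\w V$. The pairs
formed by an element of $G$ and a lift of it make up a group $\w G$ with
$\w G/H=G$. By an {\it eigenfunction} we mean a non-zero $H$-eigenvector
$f\in\OO_{\w V,0}$. Then $f^d\in\OO_{V,0}$, and we denote by $v_\sigma(f)$ the
order of $f^d$ along $E_\sigma$ divided by $d$. On the whole of $\OO_{\w V,0}$
we define $v_\sigma$ as the minimum over the eigencomponents.

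The zeros of an eigenfunction $f$ descend to a divisor on $V$. The divisors
obtained in this way are exactly the effective {\it $\Q$-Cartier} ones, i.e.\
those with a principal multiple. One has
$$
\ell(f):=\sum v_\sigma(f)E_\sigma=\sum k_\sigma E_\sigma^*\,,
$$
where $k_\sigma\in\Z_{\ge0}$ is the intersection number of $E_\sigma$ with the
strict transform of this divisor. In particular the $v_\sigma$ are comparable.

Fix a $G$-resolution and a non-empty $G$-invariant collection
$v_1,\ldots,v_r$ of the functions $v_\sigma$. Let
$$
\w P=P^{\w G,H}
$$
be the corresponding series of the germ $\w V$, i.e.\ the integral over the
eigenfunctions. The series $P^G$ of $V$ itself is the sum of those terms of
$\w P$ in which $H$ acts trivially on the lines. If $H$ is trivial, then
$\w P=P^G$.

We use the natural line bundles $\LL_\ell=\OO_\XX(-\ell)$, where
$\ell=\sum k_\sigma E_\sigma^*$ with integers $k_\sigma$: see
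\cite[Section~2]{Nem}. The sections of $\LL_\ell$ are the functions on the
cover which transform by the character of $H$ determined by $\ell$ and have
order at least $\ell$ along $\DD$. The degree of $\LL_\ell$ on $E_\sigma$ is
$k_\sigma$, and $\LL_\ell\otimes\LL_{\ell'}=\LL_{\ell+\ell'}$. An element
$a\in\w G$ maps $\LL_\ell$ to $\LL_{a\ell}$, compatibly with products. An
eigenfunction $f$ is a section of $\LL_{\ell(f)}$, and the divisor of this
section is the strict transform of the divisor of $f$.

In what follows all $k_\sigma$ are non-negative. Put
$$
U_\ell=H^0(\DD,\LL_\ell|_\DD),\qquad
W_\ell={\rm Im}\bigl(H^0(\XX,\LL_\ell)\to U_\ell\bigr).
$$
Let $Y_\ell\subset\P U_\ell$ consist of the sections which vanish at no corner,
and let $Y^0_\ell=Y_\ell\cap\P W_\ell$. Since $\DD$ is a tree of projective
lines, taking the divisor of a section identifies $Y_\ell$ with
$\prod_\sigma S^{k_\sigma}E_\sigma^\bullet$. Thus each effective divisor $y$ on
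$\DD^\bullet$ carries a line $\lambda_y\subset U_\ell$, and
$\lambda_{y+y'}=\lambda_y\otimes\lambda_{y'}$. The weight of $y$ is the vector
of the coefficients of $\ell$ at the $r$ chosen components. We write
$\ut^{\,\ell}$ for the corresponding monomial.

In particular the orbit of a point $x\in\DD^\bullet$ is a $(\w G,r)$-set $T_x$.
Let $\{\Xi\}$ be a finite stratification of the curve $\DD^\bullet/G$ into
connected strata, on each of which the conjugacy class of the isotropy
subgroup is constant. On the preimage of $\Xi$ the isotropy subgroup, its
character on $\lambda_x$ and the weight are locally constant. So $T_x$ depends
only on the stratum, and we denote it by $T_\Xi$. Put
$$
Z=\prod_\Xi S(T_\Xi)^{\chi(\Xi)}.
$$
For $V=\C^2$ the line $\lambda_x$ is spanned by an equation of a curvette at
$x$. In this case $Z$ is the product of \cite{RMC}, corrected as in
\cite{Zeta}.

For $\ell=E_\sigma^*$ one has $\dim U_\ell=2$ and $Y_\ell=E^\bullet_\sigma$. The
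subset $E_\sigma^0:=Y_\ell^0$ consists of the points at which there is a
$\Q$-Cartier curvette. Being cut out by a linear subspace, it is empty, a
single point, or the whole of $E^\bullet_\sigma$.

\begin{definition}
A component $E_\sigma$ is {\it flipped} if $\delta_\sigma=2$ and an element of
$G$ interchanges its two corners. We consider two conditions on $\pi$:
\begin{enumerate}
\item[(E)] $E_\sigma^0\ne\emptyset$ whenever $\delta_\sigma=1$ (the end curve
condition);
\item[(F)] $E_\sigma^0\ne\emptyset$ whenever $E_\sigma$ is flipped.
\end{enumerate}
\end{definition}

If $\DD$ is irreducible, both conditions are void. In that case $V$ is
rational, and all curves on it are $\Q$-Cartier.

\begin{theorem}\label{th1}
If a $G$-resolution satisfies {\rm (E)} and {\rm (F)}, then
\begin{equation}\label{main}
\w P=\prod_\Xi S(T_\Xi)^{\chi(\Xi)}.
\end{equation}
Conversely, if {\rm (\ref{main})} holds for the collection of all $v_\sigma$,
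$\sigma\in\Gamma$, then the resolution satisfies {\rm (E)} and {\rm (F)}.
\end{theorem}

\begin{remarks}

{\bf 1.} Any finite group action on a splice quotient lifts to its minimal good
resolution. After the corners are blown up, this is a $G$-resolution which
satisfies (E).

{\bf 2.} A flipped component cuts the dual graph into two isomorphic halves.
Hence there is at most one, and it is $G$-invariant. So (F) is void if $G$ has
no subgroup of index two, or if the number of vertices with
$\delta_\sigma\ge3$ is odd. On a rational singularity every $G$-resolution
satisfies (E) and (F). Thus the theorem applies, for instance, to all finite
group actions on weighted homogeneous singularities with rational homology
sphere links.
\end{remarks}

We shall use N\'emethi's theorem \cite[Section~4 of the arXiv version]{Nem} in
the following form. {\it For any good resolution which satisfies {\rm (E)}, the
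Euler characteristic of the projectivized set of eigenfunctions with
$\ell(f)=\sum k_\sigma E^*_\sigma$ is the coefficient of
$\prod x_\sigma^{k_\sigma}$ in}
\begin{equation}\label{nem}
\prod_{\sigma\in\Gamma}(1-x_\sigma)^{\delta_\sigma-2}.
\end{equation}
In \cite{Nem} this Euler characteristic is written, by inclusion and exclusion,
as $\sum_{I\subset\Gamma}(-1)^{|I|+1}\dim H^0(\LL_\ell)/H^0(\LL_{\ell+E_I})$,
where $E_I=\sum_{\sigma\in I}E_\sigma$.

\begin{statement}\label{plain}
Assume {\rm (E)}. Let $\Sigma\subset\DD$ consist of all the corners and of
finitely many points of $\bigcup E^0_\sigma$. For $W=U_\ell$ and for
$W=W_\ell$, the set of points of $\P W$ which vanish nowhere on $\Sigma$ has
the Euler characteristic
$\prod_\sigma\chi\bigl(S^{k_\sigma}(E_\sigma\setminus\Sigma)\bigr)$.
\end{statement}

\begin{proof}
For $U_\ell$ this set is $\prod S^{k_\sigma}(E_\sigma\setminus\Sigma)$. For
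$W_\ell$, blow up the points of $\Sigma$. The new resolution satisfies (E),
since a $\Q$-Cartier curvette at a blown up point becomes a curvette of the
new end.

Let $\ell'$ be the pull-back of $\ell$. It has the same numbers $k_\sigma$ on
the old components and zeros on the new ones. An eigenfunction has the cycle
$\ell'$ on the new resolution if and only if $\ell(f)=\ell$ and its strict
transform on $\XX$ misses $\Sigma$. Restriction to $\DD$ maps the projectivized
set of these functions onto the set in question, with affine fibres. It remains
to apply (\ref{nem}) to $\ell'$ and to use the identity
$\sum_k\chi(S^kE)x^k=(1-x)^{-\chi(E)}$.
\end{proof}

For $\ell=E_\sigma^*$ this gives $\chi(E^0_\sigma)=2-\delta_\sigma$. So under
(E) the set $E_\sigma^0$ can be empty only if $\delta_\sigma=2$, and can be a
single point only if $\delta_\sigma=1$. In all other cases
$E^0_\sigma=E^\bullet_\sigma$.

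\begin{statement}\label{key}
Assume {\rm (E)}, and let a subgroup $K\subset\w G$ preserve $\ell$. Then
$\Lambda_g(Y^0_\ell)=\Lambda_g(Y_\ell)$ for all $g\in K$. If {\rm (F)} also
holds, then $\phi_K(Y_\ell^0)=\phi_K(Y_\ell)$.
\end{statement}

\begin{proof}
If $\DD$ is irreducible, then $W_\ell=U_\ell$. So we assume that the set
$\Sigma$ of corners is not empty.

{\it Case 1: $E_\sigma^0\ne\emptyset$ for all $\sigma$ with $k_\sigma>0$.}
For such $\sigma$ and for $x\in E_\sigma^\bullet$, a section from $\lambda_x$
agrees at all corners with an element of $W_{E_\sigma^*}$. This is clear if
$x\in E_\sigma^0$. Otherwise $\delta_\sigma=1$. Take $x'\in E^0_\sigma$ and the
section from $\lambda_{x'}$ which agrees with the given one at the only corner
of $E_\sigma$. The two sections agree on all the other components, because
their union is connected and the bundle is trivial on it.

The lines $\lambda_y$, $y\in Y_\ell$, span $U_\ell$, and they are products of
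the lines $\lambda_x$. Hence every element of $U_\ell$ agrees at all corners
with an element of $W_\ell$. By part 1) of Statement~\ref{arr}, all the marks of
$Y^0_\ell$ and $Y_\ell$ coincide, and so do the traces.

{\it Case 2: $E^0_\tau=\emptyset$ for some $\tau$ with $k_\tau>0$.}
Let $(W,M)$ be either of the pairs $(W_\ell,Y_\ell^0)$ and $(U_\ell,Y_\ell)$. We
show that $\Lambda_g(M)=0$ and that, under (F), $\phi_K(M)=0$. We may assume
that $M\ne\emptyset$. Then the evaluations $e_p$, $p\in\Sigma$, are non-zero
linear forms on $W$, defined up to factors. Here $E_\tau^\bullet\cong\C^*$, and
$\chi(S^k\C^*)=0$ for $k>0$. So $\chi(M)=0$ by Statement~\ref{plain}, and
$\Lambda_g(M)=0$ by part 3) of Statement~\ref{arr}.

Now assume (F). The group $K$ acts on a finite tree and therefore preserves an
edge or a vertex. If it fixes a corner, apply part 2) of Statement~\ref{arr} to
this corner and to any splitting. Otherwise $K$ preserves a component $E_\rho$
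which either has $\delta_\rho\ge3$ or is flipped. In both cases
$E_\rho^0=E_\rho^\bullet$. In particular $\rho\ne\tau$.

Add to $\Sigma$ any $2k_\rho+1$ points of $E^\bullet_\rho$ which are not common
zeros of $W$. Such points exist since $M\ne\emptyset$. By
Statement~\ref{plain}, the complement of the enlarged arrangement still has
Euler characteristic zero. So the enlarged set has a splitting
$\Sigma'\sqcup\Sigma''$.

One part, say $\Sigma'$, contains at least $k_\rho+1$ of the added points. A
section which vanishes at them vanishes on $E_\rho$. Hence the evaluation at
any point of $E_\rho$ lies in the span of the forms from $\Sigma'$, and
$\Sigma''$ contains no point of $E_\rho$. Deleting the added points, we get a
splitting of $\Sigma$ with all the corners of $E_\rho$ in one part. These
corners form a non-empty $K$-invariant set. By part 2) of Statement~\ref{arr},
$\phi_K(M)=0$.
\end{proof}

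\begin{proof}[Proof of Theorem~\ref{th1}]
Let $K\subset\w G$ be a subgroup. The sums below are over the $K$-invariant
cycles $\ell$. We first show that, for any $G$-resolution,
\begin{equation}\label{right}
\phi_K(Z)=\sum_\ell\phi_K(Y_\ell)\,\ut^{\,\ell}.
\end{equation}
The right hand side is the integral of the multiplicative function
$[\lambda_y]\ut^{\,\uw(y)}$ over the $K$-invariant effective divisors $y$ on
$\DD^\bullet$. These are the sums of $K$-orbits, i.e.\ the effective divisors
on $\DD^\bullet/K$. Let $\Xi'$ run through the connected components of the
preimages of the strata $\Xi$ in $\DD^\bullet/K$. The monomial
$[\lambda_O]\ut^{\,\uw(O)}$ is the same for all orbits $O\in\Xi'$. So the
integral equals
$$
\prod_{\Xi'}\bigl(1-[\lambda_O]\,\ut^{\,\uw(O)}\bigr)^{-\chi(\Xi')}.
$$
The preimage of $\Xi$ is an unramified covering of it with the fibre
$T_\Xi/K$, and $\chi(\Xi')=\deg(\Xi'/\Xi)\,\chi(\Xi)$. Together with
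(\ref{sym}), this proves (\ref{right}). In particular $Z$ does not depend on
the stratification.

Blowing up all the corners gives a new $G$-resolution. The smooth part of a new
component is $\C^*$, and its stabilizer acts on it by rotations. So this
component is not flipped, and it contributes a stratum with Euler
characteristic zero. The old elements $T_\Xi$ are preserved, since natural line
bundles pull back to natural ones. Thus $Z$ and the conditions (E) and (F) are
unchanged.

Fix $N$. For the eigenfunctions with all $v_i(f)\le N$, the cycle $\ell(f)$
takes finitely many values. Hence the intersection numbers of their strict
transforms with $\DD$ are bounded. If a branch passes through a corner, its
intersection number with the reduced exceptional divisor drops when this corner
is blown up. After finitely many rounds of blowing up all the corners, we may
therefore assume that these strict transforms miss the corners.

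The eigenfunctions with $\ell(f)=\ell$ whose strict transforms miss the corners
form the preimage of $Y^0_\ell$ under the map $H^0(\XX,\LL_\ell)\to W_\ell$. This
linear map is surjective on the $(K,\alpha)$-parts, so it gives affine fibres
over $(Y_\ell^0)^{K,\alpha}$. By (\ref{marks}),
\begin{equation}\label{left}
\phi_K(\w P)=\sum_\ell\phi_K(Y^0_\ell)\,\ut^{\,\ell}
\quad\mbox{up to terms with an exponent}>N.
\end{equation}
Under (E) and (F), Statement~\ref{key} identifies the right hand sides of
(\ref{right}) and (\ref{left}). Since $N$ and $K$ are arbitrary, $\w P=Z$.

Conversely, let $\w P=Z$ for the collection of all $v_\sigma$. An eigenfunction
with $\ell(f)=E^*_\sigma$ defines a curvette, so no blowing up is needed for the
terms of this weight. Comparing them and summing over the characters, we get
$$
\chi\bigl((E_\sigma^0)^K\bigr)=\chi\bigl((E_\sigma^\bullet)^K\bigr)
$$
for each $K$ which preserves $E_\sigma$. If $\delta_\sigma=1$ and $K$ is
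trivial, the right hand side is $1$. This gives (E). If $g$ interchanges the
corners of a flipped component, it acts on $E^\bullet_\sigma\cong\C^*$ as
$z\mapsto c/z$. For $K=\langle g\rangle$ the right hand side is then $2$. This
gives (F).
\end{proof}

Now let $C=\bigcup C_j$ be a $G$-invariant curve on $V$. Let $\pi$ be a
$G$-resolution for which the branches $C_j$ are curvettes at distinct points
$x_j$. For an eigenfunction $f$, let $v_{C_j}(f)$ be the order of $f^d$ on the
normalization of $C_j$, divided by $d$. Consider the collection formed by all
the $v_{C_j}$ and by an invariant set of the $v_\sigma$, possibly empty.

Let $\{\Xi\}$ be a stratification, as above, of
$(\DD^\bullet\setminus\{x_j\})/G$. In $T_\Xi$, take as the weight corresponding
to $C_j$ the weight of the component which contains $x_j$.

\begin{theorem}\label{th2}
If $\pi$ satisfies {\rm (E)} and {\rm (F)} and all the branches $C_j$ are
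$\Q$-Cartier, then for this collection
$$
\w P=\prod_\Xi S(T_\Xi)^{\chi(\Xi)}.
$$
\end{theorem}

\begin{proof}
Let $\pi_N$ be obtained by blowing up $N$ times the points where the strict
transform of $C$ meets the exceptional divisor. It is a $G$-resolution. It
satisfies (E), since the $C_j$ are curvettes of the new ends. It also satisfies
(F). Indeed, $G$ preserves the step at which a component appears. So, unless
$\DD$ is irreducible and $V$ is rational, a component flipped for $\pi_N$ is
already flipped for $\pi$ and contains no $x_j$.

Take local coordinates $(u,z)$ at $x_j$ in which $\DD=\{u=0\}$ and the strict
transform of $C_j$ is $\{z=0\}$. The last component over $x_j$ defines the
monomial valuation $v_{j,N}$ with $v_{j,N}(u)=1$ and $v_{j,N}(z)=N$. Hence
$$
\min\{v_{C_j},N\}=\min\{v_{j,N},N\}.
$$
So replacing $v_{C_j}$ by $v_{j,N}$ does not affect the terms of $\w P$ with
all weights less than $N$.

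Apply Theorem~\ref{th1} to $\pi_N$. The old components give the required
product. The intermediate new ones give strata with Euler characteristic zero.
The last ones give elements $T_\Xi$ with a weight at least $N$. It remains to
let $N$ tend to infinity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivariant Poincar\'e series for actions with a flipped
component}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to a collection of divisorial valuations $v_\sigma$. When (F) fails,
the series is still determined by the same elements $T_\Xi$ and numbers
$\chi(\Xi)$. For $g\in\w G$, put
$$
Z_g=\prod_\Xi\ \prod_{O\in T_\Xi/\langle g\rangle}
\bigl(1-\lambda_O(g)\,\ut^{\,\uw(O)}\bigr)^{-\chi(\Xi)},
$$
where $\lambda_O(g)$ is the eigenvalue of $g$ on the line $\lambda_O$.

\begin{theorem}\label{th3}
Let a $G$-resolution satisfy {\rm (E)}. Then $\Lambda_g(\w P)=Z_g$ for all
$g\in\w G$, and $\w P$ is given by its marks
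\begin{equation}\label{general}
\phi_{K,\alpha}(\w P)=\frac1{|K|}\sum_{g\in K}\alpha(g)^{-1}\mu_K(Z_g),
\qquad H\subset K\subset\w G,\quad\alpha\in\h K.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{sym}), $Z_g=\Lambda_g(Z)$. Equations (\ref{right}) and (\ref{left})
were obtained without (F). Take $K=\langle g\rangle$ in them and evaluate the
characters at $g$. The first part of Statement~\ref{key} gives
$\Lambda_g(\w P)=\Lambda_g(Z)$. Now (\ref{general}) follows from
Statement~\ref{molien}.
\end{proof}

\begin{remark}
The marks of the series $P^G$ of $V$ are those with $\alpha|_H=1$. For
$K=\w G$ and $\alpha=1$ one gets the usual Poincar\'e series of the induced
filtration on $\OO_{V/G,0}$. Applied to the resolutions $\pi_N$ from the proof
of Theorem~\ref{th2}, Equation~(\ref{general}) also gives every term of the
series for $\Q$-Cartier curves without the assumption (F).
\end{remark}

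Once (E) holds, condition (F) can be read from the dual graph.

\begin{statement}\label{num}
Assume {\rm (E)}, and let $E_\rho$ be flipped. Then {\rm (F)} holds if and only
if
\begin{equation}\label{semi}
E_\rho^*\in\sum_{\delta_\sigma\ne2}\Z_{\ge0}E_\sigma^*
+\sum_{\sigma\ne\rho}\Z E_\sigma\,.
\end{equation}
\end{statement}

\begin{proof}
Put $\ell=E_\rho^*$. Restriction to $E_\rho$ is injective on $U_\ell$. The two
corners of $E_\rho$ are interchanged, so $W_\ell$ cannot be the line of sections
which vanish at one of them. Hence (F) is equivalent to $W_\ell\ne0$.

Let $\sum_{\delta_\sigma\ne2}k_\sigma E_\sigma^*=\ell+b$ with $k_\sigma\ge0$ and
with an integral cycle $b$ not involving $E_\rho$. Then $b\cdot E_\sigma\le0$
for $\sigma\ne\rho$, so $b\ge0$ by negative definiteness. For
$\delta_\sigma\ne2$ there is an eigenfunction $h_\sigma$ which defines a
curvette of $E_\sigma$. The product $\prod h_\sigma^{k_\sigma}$ is a section of
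$\LL_\ell$ which is non-zero on $E_\rho$. Thus $W_\ell\ne0$.

Conversely, $\dim W_\ell$ is the Euler characteristic of the projectivized set
of sections of $\LL_\ell$ which are non-zero on $E_\rho$. These are the
eigenfunctions with $\ell(f)=\ell+b$, where $b\ge0$ is integral and does not
involve $E_\rho$. If $W_\ell\ne0$, one of these finitely many cycles has a
non-zero coefficient in (\ref{nem}). Such a cycle involves no $E_\sigma^*$ with
$\delta_\sigma=2$, which gives (\ref{semi}).
\end{proof}

\begin{example}
Let $V\subset\C^4$ be given by
$$
z_1^2+z_2^3+z_3z_4^2=0,\qquad z_3^2+z_4^3+z_1z_2^2=0.
$$
These are splice diagram equations for the unimodular graph
$$
\begin{array}{ccccccccc}
(-2)&\mbox{---}&(-1)&\mbox{---}&(-13)&\mbox{---}&(-1)&\mbox{---}&(-2)\\
&&|&&&&|&&\\
&&(-3)&&&&(-3)&&
\end{array}
$$
By \cite[Theorem~7.2]{NW1}, this is the graph of the minimal good resolution of
$V$, and the coordinates define curvettes of its four ends. So (E) holds, and
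$\w P=P^G$.

Let $G=\{e,g\}$, where $g$ interchanges $(z_1,z_2)$ and $(z_3,z_4)$. The
central component $E_\rho$ is flipped. Its coefficient is $1$ in $E_\rho^*$,
and it is $2$, $3$ or $6$ in the other cycles $E^*_\sigma$. Therefore
(\ref{semi}) fails, and so does (F).

Let $v_1$ and $v_2$ be the valuations of the two $(-1)$-curves. On the cycles
$E_\sigma^*$ of the left half they take the values $(7m,6m)$ with $m=2,3,6$. Put
$$
Q(t)=\frac{1-t^6}{(1-t^2)(1-t^3)}=1+t^2+t^3+t^4+\cdots,\qquad t=t_1t_2\,.
$$
Then $Z_e=Q(t_1^7t_2^6)\,Q(t_1^6t_2^7)$. In $Z_g$ the central component
contributes $(1-t^{12})(1-t^6)^{-1}(1+t^6)^{-1}=1$, so $Z_g=Q(t^{13})$. By
Theorem~\ref{th3}, the Poincar\'e series of the invariant and of the
anti-invariant functions are $\frac12\bigl(R(t)\pm Q(t^{13})\bigr)$, where
\begin{align*}
R(t)&=\sum_{m,n\in\Z_{\ge0}\setminus\{1\}}t^{\,6(m+n)+\min\{m,n\}}\\
&=\frac{1-t^6+2t^{12}-t^{13}+t^{19}-2t^{25}+t^{26}+t^{32}}{(1-t^6)(1-t^{13})}\,.
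\end{align*}

Suppose that $P^G$ were a finite product of integer powers of elements $S(A)$
or $1-A$, with transitive $A$ of non-zero weights. The series
$R=\sum_\alpha\phi_{G,\alpha}(P^G)$ would then be a finite product of integer
powers of binomials $1-t^k$. The numerator above would be palindromic up to
sign, and it is not. Thus $P^G$ has no expression of A'Campo type, although the
usual Poincar\'e series $Z_e$ has one.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMO} P.~Almir\'on, J.J.~Moyano-Fern\'andez, A.~Olivares-Fern\'andez.
Complete intersection semigroups and end curves on singularities of splice
type. arXiv:2611.14816.

\bibitem{Inv} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Poincar\'e series of a
rational surface singularity. Invent. Math. 155 (2004), 41--53.

\bibitem{MMJ} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. On Poincar\'e series of
filtrations on equivariant functions of two variables. Mosc. Math. J. 7 (2007),
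243--255.

\bibitem{FAA} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Universal abelian covers
of rational surface singularities and multi-index filtrations. Funct. Anal.
Appl. 42 (2008), 83--88.

\bibitem{RMC} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Equivariant Poincar\'e
series of filtrations. Rev. Mat. Complut. 26 (2013), 241--251; arXiv:1005.5656.

\bibitem{Zeta} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. An equivariant
Poincar\'e series of filtrations and monodromy zeta functions. Rev. Mat.
Complut. 28 (2015), 449--467; arXiv:1405.3005.

\bibitem{CDK} A.~Campillo, F.~Delgado, K.~Kiyek. Gorenstein property and symmetry
for one-dimensional local Cohen--Macaulay rings. Manuscripta Math. 83 (1994),
405--423.

\bibitem{Crapo} H.H.~Crapo. A higher invariant for matroids. J. Combin. Theory 2
(1967), 406--417.

\bibitem{Dress} A.~Dress. The ring of monomial representations I. Structure
theory. J. Algebra 18 (1971), 137--157.

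\bibitem{Nem} A.~N\'emethi. The cohomology of line bundles of splice-quotient
singularities. Adv. Math. 229 (2012), 2503--2524; arXiv:0810.4129.

\bibitem{Arr} A.~N\'emethi. Linear subspace arrangements associated with normal
surface singularities. J. Singul. 18 (2018), 464--476.

\bibitem{NW1} W.D.~Neumann, J.~Wahl. Complete intersection singularities of splice
type as universal abelian covers. Geom. Topol. 9 (2005), 699--755.

\bibitem{NW2} W.D.~Neumann, J.~Wahl. The end curve theorem for normal complex
surface singularities. J. Eur. Math. Soc. 12 (2010), 471--503.

\bibitem{STV} V.~Schechtman, H.~Terao, A.~Varchenko. Local systems over
complements of hyperplanes and the Kac--Kazhdan conditions for singular
vectors. J. Pure Appl. Algebra 100 (1995), 93--102.

\bibitem{Sym} P.~Symonds. A splitting principle for group representations.
Comment. Math. Helv. 66 (1991), 169--184.

\end{thebibliography}

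\end{document}
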